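\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\KPl}{\mathrm{KP}\ell}
\newcommand{\KPw}{\mathrm{KP}\omega}
\newcommand{\KPN}{\mathrm{KP}\Pi_{N}}
\newcommand{\Count}{\mathrm{Count}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}

\title{Conservation over iterations of a single\\ recursively Mahlo operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arai showed that the set theory $\KPN$ for $\Pi_N$-reflecting universes is $\Pi^1_1$-conservative over iterations of the recursively Mahlo operation $M_2$ along a tower of $\Sigma_1$ relations on $\omega$. We determine how far such conservation extends.

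With relations on $\omega$ it can be raised to $\Sigma^1_3$, but never to $\Pi^1_3$. With relations on sets, iterations of the single operation $M_k$ $(1\le k<N)$ along an explicit tower prove all $\Pi^1_{k+2}$-consequences of $\KPN$. They axiomatize its $\Pi_{k+1}$-consequences when every set is assumed to be countable. This assumption cannot be dropped: for $k\le N-2$ no tower gives even $\Pi_2$-conservation. The positive results come from an exact identity between Mahlo classes, and need no collapsing functions.
\end{abstract}

The theory $\KPl$ has the axioms Extensionality, Pair, Union, $\Delta_0$-Separation, the Foundation schema, and the $\Pi_2$-axiom $\mathit{lim}$: any two sets belong to an admissible set, that is, to a transitive model of $\KPw$. A \emph{universe} is either $V$ or a non-empty transitive set satisfying $\mathit{lim}$. Universes are models of $\KPl$, and are denoted by $P,Q,R$. The classes $\Sigma_n,\Pi_n$ are the L\'evy classes of prenex formulas. Sentences may have sets as parameters, and $P\models\varphi$ includes the assertion that these lie in $P$. The sentences in conservation statements have no parameters.

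For $k\ge1$ and a class $\mathcal X$ of universes, the Mahlo operation $M_k$ (cf.\ \cite{RA}) and its iteration along a relation $\prec$ are given by
\begin{align*}
P\in M_k(\mathcal X)&:\Leftrightarrow\text{each $\Pi_k$-sentence true in $P$ is true in some }Q\in\mathcal X\cap P,\\
P\in M_k(a;\prec)&:\Leftrightarrow a\in P\ \&\ \forall b\prec^P a\,[P\in M_k(M_k(b;\prec))].
\end{align*}
Here $\prec^P$ is $\prec$ evaluated in $P$. When $\mathcal X$ is the class of all universes we write $M_k$ for $M_k(\mathcal X)$. For $k\geq2$ it makes no difference if $Q$ ranges over arbitrary transitive sets, since $\mathit{lim}$ can be added to the reflected sentence. For $N\ge3$, $\KPN$ is $\KPl+(V\in M_N)$, or equivalently $\KPw$ with $\Pi_N$-reflection.

In \cite[Theorem 3.5]{A10} Arai extracted from his ordinal analysis of $\KPN$ a tower of exponential orderings on $\omega$, such that $\KPN$ is $\Pi^1_1$-conservative over $\KPl$ plus iterations of $M_2$ along the tower. Larger classes of formulas were reached later, with the help of higher operations. In \cite{A14} the $\Pi_N$-consequences of $\KPN$ are axiomatized by iterations of $M_{N-1}$. In \cite{A19} the $\Pi_{k+1}$-consequences are axiomatized for every $k<N$, by classes in which all of $M_k,\dots,M_{N-1}$ are mixed. The classes used in the ordinal analysis \cite{A20} are mixed as well.

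This leaves the following problem. Which consequences of $\KPN$ follow from iterating $M_k$ \emph{alone}? The iteration axioms are $\Pi_{k+1}$, so the most one could hope for is $\Pi_{k+1}$-conservation. We prove that this holds if every set is countable, and that without this assumption it fails for every $k\le N-2$. We also find the exact range of conservation in second order arithmetic.

\section{Towers of exponential orderings}

In this section we recall the orderings of \cite{A10}, allowing them to live on sets as well as on integers.

Until Section \ref{sec:opt} we argue in $\KPl$. There the satisfaction relation for sets is $\Delta_1$, there is a $\Pi_n$ truth definition for $\Pi_n$-sentences $(n\geq1)$, and $\Sigma_n,\Pi_n$ are closed under quantifiers over finite sets. A universe in $M_k(\mathcal X)$ reflects on $\mathcal X$ every finite set of $\Sigma_{k+1}$-sentences true in it, and the reflecting set can be made to contain finitely many given elements. \emph{Induction on $P$} means $\in$-induction on set universes, followed by the same argument for $V$. IH stands for the induction hypothesis.

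\begin{definition}\label{df:order}\rm
\begin{enumerate}
\item An \emph{ordering} $\prec$ is given by $\Delta_2$-formulas for a class $\dom(\prec)$ and for a transitive relation on it, all provably in $\KPl$. It need not be linear or wellfounded. A \emph{$\Sigma_1$ relation} is an ordering with domain $V$ or $\omega$ whose relation is defined by a parameter-free $\Sigma_1$-formula.

\item Let $<$ be a $\Sigma_1$ relation. An element $x$ of its domain is in the \emph{wellfounded part} $W(<)$ unless there are a transitive set $A$ and a set $Z\subseteq A$ such that $x\in Z$ and each member of $Z$ has a $<^A$-predecessor in $Z$.

\item Let $\prec$ be an ordering and $<$ a $\Sigma_1$ relation. The domain of the ordering $\prec_E=E(\prec,<)$ consists of the finite sequences of pairs
\[
\pi^{a_0}x_0+\dots+\pi^{a_{l-1}}x_{l-1}\qquad(l\ge0)
\]
with \emph{exponents} $a_i\in\dom(\prec)$ such that $a_{i+1}\prec a_i$, and with \emph{coefficients} $x_i\in W(<)$. Here $+$ is concatenation, and $0$ is the empty sequence. For $\gamma,\alpha$ in the domain, $\gamma\prec_E\alpha$ holds iff $\gamma$ is a proper initial segment of $\alpha$, or
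\[
\gamma=\beta+\pi^by+\gamma',\qquad \alpha=\beta+\pi^ax+\alpha'
\]
with either $b\prec a$, or $b=a$ and $y<x$.

\item The \emph{tower} over $\Sigma_1$ relations $<_k,\dots,<_{N-1}$ is the ordering $\prec_k$, where $\prec_{N-1}$ is $<_{N-1}$ and $\prec_i=E(\prec_{i+1},<_i)$. For $\alpha\in\dom(\prec_i)$ define $\alpha<a$ to mean $\alpha<_{N-1}a$ if $i=N-1$, and otherwise to mean that $c<a$ for each exponent $c$ of $\alpha$. Put
\[
t(a;x_k,\dots,x_{N-2}):=t_k,\quad\text{where } t_{N-1}=a,\quad t_i=\pi^{t_{i+1}}x_i.
\]
\end{enumerate}
\end{definition}

The class $W(<)$ is $\Pi_1$ and closed under predecessors. For a relation on $\omega$ in an admissible universe, $x\in W(<)$ just says that no infinite descending sequence starts from $x$. The orderings $\prec_E$ and $\prec_2$ are those called $<_{EW}$ and $<_{TW}$ in \cite{A10}.

Let $TI(a,<)$ be the schema $\forall x[\forall y<x\,\varphi(y)\to\varphi(x)]\to\forall x<a\,\varphi(x)$.

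\begin{definition}\label{df:theory}\rm
Let $N\ge3$ and $1\le k<N$. Let $<_k,\dots,<_{N-1}$ be $\Sigma_1$ relations, and $I$ a set of hereditarily finite sets such that $\KPl\vdash TI(a,<_{N-1})$ for each $a\in I$. Then
\[
\KPl+\{\forall\alpha\in\dom(\prec_k)[\alpha<a\to V\in M_k(M_k(\alpha;\prec_k))]:a\in I\}
\]
is called a \emph{tower theory of type} $(k,N)$. It is a tower theory \emph{on $\omega$} if the relations are on $\omega$ and $I=\omega$.
\end{definition}

In these terms, \cite[Theorem 3.5]{A10} gives a tower theory on $\omega$ of type $(2,N)$ over which $\KPN$ is $\Pi^1_1$-conservative.

For exact identities it is better to start the iteration at $M_k$. Let $\Count$ be the $\Pi_2$-sentence saying that each set is included in the range of a function on $\omega$. Call a universe \emph{locally countable} if it satisfies $\Count$.

\begin{definition}\rm
For an ordering $\prec$ let
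\[
P\in M_k[a;\prec]:\Leftrightarrow P\models a\in\dom(\prec)\ \&\ P\in M_k\ \&\ \forall b\prec^Pa\,[P\in M_k(M_k[b;\prec])].
\]
The classes $M^c_k(\mathcal X)$, $M_k^c$ and $M^c_k[a;\prec]$ are defined like $M_k(\mathcal X)$, $M_k$ and $M_k[a;\prec]$, with all universes required to be locally countable.
\end{definition}

By the diagonal lemma, each of $P\in M_k(a;\prec)$, $P\in M_k[a;\prec]$ and $P\in M_k^c[a;\prec]$ is expressed by a $\Pi_{k+1}$-formula evaluated in $P$. We omit $\prec$ when it is clear.

\begin{proposition}\label{prp:basic}
\begin{enumerate}
\item\label{b1} If $P\in M_k[a]$ and $b\prec^Pa$, then $P\in M_k[b]$.
\item\label{b2} $M_{k+1}\cap M_k[a]\subseteq M_k(M_k[a])$.
\item\label{b3} $M_k^c[a]\subseteq M_k[a]\subseteq M_k(a)$. For $k\ge2$, each locally countable member of $M_k[a]$ is in $M^c_k[a]$.
\item\label{b4} If $P\in M_k(M_k(a))$ and $P\models a\in\dom(\prec)$, then $P\in M_k[a]$.
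\end{enumerate}
The first two assertions also hold for the operations $M^c$.
\end{proposition}
\bprf
(\ref{b1}) is transitivity of $\prec$. (\ref{b2}) holds because $V\in M_k[a]$ is $\Pi_{k+1}$. (\ref{b3}) follows by induction on $P$, using that $\Count$ is $\Pi_2$.

We prove (\ref{b4}) by induction on $P$. Let $b\prec^Pa$, and let $\theta\in\Pi_k$ hold in $P$. Reflect $\theta$ and $b\prec a$ to a $Q\in M_k(a)$. Then $Q\in M_k(M_k(b))$, and $Q\in M_k[b]$ by IH.
\eprf

\section{Resolving $\Pi_N$-reflection}

Our tower is built from two relations. The first is a universal $\Sigma_1$ relation $<_U$. Let $\Sigma_1(e,p,y,x)$ be a universal $\Sigma_1$-formula. The relation $<_U$ holds only between triples with the same first two entries, and
\[
\la e,p,y\ra<_U\la e,p,x\ra
\]
iff there is a chain $x=z_0,\dots,z_n=y$ with $n\ge1$ and $\forall i<n\,\Sigma_1(e,p,z_{i+1},z_i)$.

The second is the canonical ordering $<^\varepsilon$ of Cantor normal forms below $\varepsilon_{\Omega+1}$, where $\Omega$ stands for the class of all ordinals \cite[Section 2]{A14}. Let $o_n$ be the hereditarily finite code of $\omega_n(\Omega+1)$. Gentzen's proof of $TI(o_n,<^\varepsilon)$, for each $n$, uses only Foundation and computations on finitely many codes at a time. So it goes through in $\KPl$.

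We use the following theorem for the first step down from $\Pi_N$-reflection.

\begin{theorem}[Arai \cite{A14}]\label{th:arai}
For $N\ge3$, $\KPN$ is $\Pi_N$-conservative over $\KPw+\{V\in M_{N-1}(o_n;<^\varepsilon):n\in\omega\}$.
\end{theorem}

\begin{definition}\rm
$T_{k,N}$ is the tower theory of type $(k,N)$ in which $<_{N-1}$ is $<^\varepsilon$, each of $<_k,\dots,<_{N-2}$ is $<_U$, and $I=\{o_n:n\in\omega\}$.
\end{definition}

Let $\HC$ be the class of hereditarily countable sets.

\begin{theorem}\label{th:main}
Let $N\ge3$ and $1\le k<N$. Then $T_{k,N}$ is a subtheory of $\KPN$, and for each $\Pi_{k+1}$-sentence $\varphi$ the following are equivalent.
\begin{enumerate}
\item $\KPN+\Count\vdash\varphi$.
\item $T_{k,N}+\Count\vdash\varphi$.
\item $T_{k,N}\vdash\varphi^{\HC}$.
\end{enumerate}
Consequently $\KPN$ is $\Pi^1_{k+2}$-conservative over $T_{k,N}$. For $k\ge2$ it is also $\Sigma_2$-conservative.
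\end{theorem}

Thus iterations of $M_2$ give all $\Pi^1_4$-consequences of $\KPN$. The operation $M_1$ merely takes limits, and its iterations along a tower with one more storey give all $\Pi^1_3$-consequences. Keeping exactly to the format of \cite[Theorem 3.5]{A10}, we obtain the following.

\begin{theorem}\label{th:omega}
For each $N\ge3$ there is a tower theory on $\omega$ of type $(2,N)$ over which $\KPN$ is $\Sigma_2$-conservative, and hence $\Sigma^1_3$-conservative.
\end{theorem}

Both theorems are sharp.

\begin{theorem}\label{th:opt}
Let $N\ge3$ and $1\le k<N$.
\begin{enumerate}
\item\label{o1} If $k\le N-2$, then $\KPN$ is not $\Pi_2$-conservative over any tower theory of type $(k,N)$.
\item\label{o2} $\KPN$ is not $\Pi^1_3$-conservative over any tower theory on $\omega$ of type $(k,N)$.
\item\label{o3} $\KPN$ is not $\Sigma^1_{k+2}$-conservative over $T_{k,N}$.
\end{enumerate}
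\end{theorem}

By Theorems \ref{th:arai} and \ref{th:opt}.\ref{o1}, the $\Pi_{k+1}$-consequences of $\KPN$ itself are axiomatized by a tower theory of type $(k,N)$ precisely when $k=N-1$. This explains why higher operations occur in \cite{A19}.

Behind the positive results is an identity.

\begin{theorem}\label{th:identity}
Let $1\le k<N$, let $\prec_{N-1}$ be any ordering, and let $\prec_i=E(\prec_{i+1},<_U)$ for $k\le i\le N-2$. Then $\KPl$ proves the following. If $P$ is locally countable and $P\models a\in\dom(\prec_{N-1})$, then
\[
P\in M^c_k(M^c_{N-1}[a;\prec_{N-1}])\ \Leftrightarrow\
\forall\vec x\in W^P(<_U)\ P\in M^c_k(M^c_k[t(a;\vec x);\prec_k]),
\]
where $\vec x=x_k,\dots,x_{N-2}$.
\end{theorem}

For $k\ge2$ the superscripts $c$ can be deleted, by Proposition \ref{prp:basic}.\ref{b3}. If $\prec_{N-1}$ is the empty relation, the left side says $P\in M_k(M_{N-1})$. So in a locally countable universe, reflection on higher reflecting sets \emph{is} an iteration of the lower operation.

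\medskip\noindent
{\bf Remark}.
The implication from left to right is essentially \cite[Lemma 3.2]{A10}. The converse is the new part. The identity has the shape of Schmerl's formula for arithmetic \cite{Schmerl,Bek}. Pakhomov \cite{Pak} proposed an analysis of $\KPw$ along the lines of that formula. Pakhomov and Walsh \cite{PW} reduce $\omega$-model reflection to syntactic reflection iterated along arbitrary wellorderings, and Suzuki \cite{Suzuki} proves conservation results for $\beta_n$-model reflection. The search tree of Section \ref{sec:down} is of the kind used in completeness proofs for $\beta$-logic \cite{Girard}.

\section{Iterating $M_k$ in $\Pi_{k+1}$-reflecting universes}

In this section we adapt \cite[Lemma 3.2 and Theorem 3.4]{A10} to our setting. Let $\prec$ be an ordering, $<$ a $\Sigma_1$ relation, and $\prec_E=E(\prec,<)$. Iterations of $M_{k+1}$ are along $\prec$, and iterations of $M_k$ are along $\prec_E$. A sequence is \emph{valid in} $P$ if $P$ satisfies that it is in $\dom(\prec_E)$. Note that $M_k[0]=M_k$.

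\begin{lemma}\label{lem:up}
Let $\beta+\pi^ax$ be valid in $P$.
\begin{enumerate}
\item\label{u1} If $Q\in P\cap M_k[\beta]\cap M_{k+1}[a]$ and $\beta+\pi^ax$ is valid in $Q$, then $Q\in M_k[\beta+\pi^ax]$.
\item\label{u2} If $P\in M_k[\beta]\cap M_{k+1}(M_{k+1}[a])$, then $P\in M_k[\beta+\pi^ax]$.
\end{enumerate}
The same holds for the operations $M^c$.
\end{lemma}
\bprf
We prove both assertions by induction on $P$.

(\ref{u1}). For $c\prec^Qa$ we have $Q\in M_{k+1}(M_{k+1}[c])$. Applying IH for (\ref{u2}) in $Q$ once for each summand of $\delta$, we obtain:
\begin{itemize}
\item[$(*)$] If $Q\in M_k[\gamma]$, $\gamma+\delta$ is valid in $Q$, and all exponents of $\delta$ are $\prec^Qa$, then $Q\in M_k[\gamma+\delta]$.
\end{itemize}
The set
\[
Z=\{y\in Q:\beta+\pi^ay\text{ is valid in }Q\ \&\ Q\notin M_k[\beta+\pi^ay]\}
\]
is definable over $Q$, so $Z\in P$. Let $y\in Z$. Since $Q\in M_{k+1}$, Proposition \ref{prp:basic}.\ref{b2} yields a $\gamma\prec_E^Q\beta+\pi^ay$ with $Q\notin M_k[\gamma]$.

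By Proposition \ref{prp:basic}.\ref{b1}, $\gamma$ is neither $\beta$ nor below $\beta$. By $(*)$, it is not of the form $\beta+\delta$ with all exponents of $\delta$ below $a$. Therefore $\gamma=\beta+\pi^ay'+\delta$ with $y'<^Qy$, and $(*)$ gives $y'\in Z$. Thus each member of $Z$ has a $<^Q$-predecessor in $Z$. As $x\in W^P(<)$, we conclude $x\notin Z$.

(\ref{u2}). Suppose not. The sentences $V\in M_k[\beta]$, $\beta+\pi^ax\in\dom(\prec_E)$ and $V\notin M_k[\beta+\pi^ax]$ are $\Sigma_{k+2}$ and true in $P$. Reflecting them to a $Q\in M_{k+1}[a]$ contradicts (\ref{u1}).
\eprf

\begin{proposition}\label{prp:sound}
Every tower theory of type $(k,N)$ is a subtheory of $\KPN$.
\end{proposition}
\bprf
Fix $a\in I$ and argue in $\KPN$. We show by downward induction on $i$ that $V\in M_i(M_i[\alpha;\prec_i])$ for all $\alpha\in\dom(\prec_i)$ with $\alpha<a$. By Proposition \ref{prp:basic}.\ref{b3} this suffices.

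For $i=N-1$ use $TI(a,<_{N-1})$ and Proposition \ref{prp:basic}.\ref{b2}. For $i<N-1$ we have $V\in M_{i+1}(M_{i+1}[c])$ for each exponent $c$ of $\alpha$. Lemma \ref{lem:up}.\ref{u2} gives $V\in M_i[\alpha]$ by induction on the length of $\alpha$. Now apply Proposition \ref{prp:basic}.\ref{b2}.
\eprf

In particular, a tower theory of type $(k,N')$ with $N'<N$ is provably consistent in $\KPN$. So the height of the tower cannot be lowered in Theorems \ref{th:main} and \ref{th:omega}.

\section{Recovering $M_{k+1}$ from iterations of $M_k$}\label{sec:down}

Fix $k\ge1$ and an ordering $\prec$. Let $\prec_E=E(\prec,<_U)$ and $W=W(<_U)$. Until the end of the proof of Lemma \ref{lem:down}, \emph{all universes are locally countable}, and we write $M_k[\beta]$ for $M^c_k[\beta;\prec_E]$ and $M_{k+1}[a]$ for $M^c_{k+1}[a;\prec]$.

We define a tree whose branches build members of $M_k[\beta]\cap M_{k+1}[a]$. Its nodes then serve as coefficients. We shall see that the iteration of $M_k$ cannot be carried as far as the root. So if the iteration can be carried through all wellfounded coefficients, the tree has a branch.

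\subsection{The search tree}

Given $\beta$ and $a$, write $V\in M_k[\beta]$ as $\forall z\,\sigma_0(z)$ with $\sigma_0\in\Sigma_k$. Let $\sigma(z)$ be a $\Sigma_{k+1}$ form of the conjunction of the following.
\begin{itemize}
\item[$(\sigma1)$] $\sigma_0(z)$, and $a\in\dom(\prec)$.
\item[$(\sigma2)$] If $z=\la0,\psi\ra$ for a true $\Pi_{k+1}$-sentence $\psi$, then some set universe satisfies $\psi$.
\item[$(\sigma3)$] If $z=\la1,\psi,b\ra$ for a true $\Pi_{k+1}$-sentence $\psi$ and some $b\prec a$, then some set in $M_{k+1}[b]$ satisfies $\psi$.
\end{itemize}
A universe containing $\beta$ and $a$ is in $M_k[\beta]\cap M_{k+1}[a]$ iff it satisfies $\forall z\,\sigma(z)$.

\begin{definition}\label{df:tree}\rm
Let $p=\la\beta,a,\Gamma\ra$, where $\Gamma$ is a finite set of $\Sigma_{k+1}$-sentences. The tree $T_p$ consists of the sequences $s=\la(f_i,\Gamma_i):i\le n\ra$ with the following properties. First, $f_0$ is the function on $\omega$ with constant value $\emptyset$, and $\Gamma_0=\Gamma$. Put $z_i=f_j(m)$, where $i$ codes the pair $(j,m)$, so that $j\le i$. Then for each $i<n$:
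\begin{enumerate}
\item $\Gamma_{i+1}$ is a finite set of $\Sigma_{k+1}$-sentences including $\Gamma_i\cup\{\sigma(z_i)\}$, and its $\Delta_0$ members are true.
\item If $\forall x\,\varphi(x)\in\Gamma_i$, then $\varphi(f_j(m))\in\Gamma_{i+1}$ for all $j,m\le i$. If $\exists x\,\varphi(x)\in\Gamma_i$, then $\varphi(y)\in\Gamma_{i+1}$ for some $y$. The quantifiers displayed here are unbounded.
\item $f_{i+1}$ maps $\omega$ onto an admissible set which has $p$, $f_i$ and $\Gamma_{i+1}$ as elements.
\end{enumerate}
We write $\Gamma_s=\Gamma_n$ and $z_s=z_n$.
\end{definition}

The relation $s\in T_p$ is $\Delta_1$, hence absolute between universes.

\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item\label{t1} If $s\in T_p$, $p,s\in Q$ and $Q\models\Gamma_s\cup\{\sigma(z_s)\}$, then $s$ has an immediate extension $s'\in T_p\cap Q$ with $Q\models\Gamma_{s'}$.
\item\label{t2} If $P$ contains an infinite branch of $T_p$, then some $Q\in P\cap M_k[\beta]\cap M_{k+1}[a]$ satisfies $\Gamma$.
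\end{enumerate}
\end{lemma}
\bprf
(\ref{t1}). Add to $\Gamma_s\cup\{\sigma(z_s)\}$ the finitely many required instances, choosing witnesses that work in $Q$. Take an admissible set in $Q$ containing $p$, $f_n$ and the new set of sentences. Since $Q\models\Count$, it has an enumeration in $Q$.

(\ref{t2}). Let $Q\in P$ be the union of the ranges of the functions $f_i$ on the branch. These ranges form a chain, they are admissible for $i>0$, and $f_i\in Q$ for all $i$. Hence $Q$ is a locally countable universe containing $p$. By induction on the number of unbounded quantifiers, $Q$ satisfies each sentence in $\bigcup_i\Gamma_i$. Every element of $Q$ is some $z_i$. Therefore $Q$ satisfies $\Gamma$ and $\forall z\,\sigma(z)$.
\eprf

We use two copies of each node. On $T_p\times\{0,1\}$ let $(s',j)\lhd(s,i)$ iff $s'$ properly extends $s$, or $s'=s$ and $j<i$. This relation is transitive and $\Sigma_1$ in $p$. Let $e$ be an index for it, and put $[s,i]_p=\la e,p,(s,i)\ra$. The $<_U$-predecessors of $[s,i]_p$ are exactly the $[s',j]_p$ with $(s',j)\lhd(s,i)$. Finally let
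\[
r_p=[s_0,1]_p,\quad\text{where $s_0=\la(f_0,\Gamma)\ra$ is the root of }T_p.
\]

\begin{lemma}\label{lem:branch}
If $p=\la\beta,a,\Gamma\ra\in P$ and $r_p\notin W^P$, then some $Q\in P\cap M_k[\beta]\cap M_{k+1}[a]$ satisfies $\Gamma$.
\end{lemma}
\bprf
Let $Z\subseteq A$ witness $r_p\notin W^P$. From an enumeration of $Z$ in $P$ we define in $P$ an infinite $<_U^A$-descending sequence starting from $r_p$. Each node of $T_p$ occurs in it at most twice, so it determines an infinite branch. Apply Lemma \ref{lem:tree}.\ref{t2}.
\eprf

\subsection{The iteration does not reach the root}

\begin{lemma}\label{lem:down}
Let $p=\la\beta,a,\Gamma\ra$ and $s\in T_p$. No set $Q\in M_k[\beta+\pi^a[s,1]_p]$ satisfies $\Gamma_s$.
\end{lemma}
\bprf
Suppose otherwise. Let $Q$ be $\in$-minimal among the counterexamples, for all $p$ and $s$ together. Put
\[
\alpha=\beta+\pi^a[s,1]_p,\qquad\beta'=\beta+\pi^a[s,0]_p.
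\]
Then $p,s\in Q$, and $\alpha$ is valid in $Q$. Since $W^Q$ is closed under predecessors, $\beta'$ is valid in $Q$ too, and $\beta'\prec^Q_E\alpha$.

\medskip\noindent
{\bf Claim 1}. \emph{For each $b\prec^Qa$, some $Q'\in Q\cap M_k[\beta']\cap M_{k+1}[b]$ satisfies $\Gamma_s$.}

Let $q=\la\beta',b,\Gamma_s\ra\in Q$, and suppose $r_q\in W^Q$. Then $\beta'+\pi^br_q$ is valid in $Q$, and it is $\prec_E^Q\alpha$. So $\Gamma_s$ reflects to some $R\in Q\cap M_k[\beta'+\pi^br_q]$. This $R$ is a counterexample for $q$ and the root of $T_q$, against the minimality of $Q$. Hence $r_q\notin W^Q$, and Lemma \ref{lem:branch} in $Q$ proves the claim.

\medskip\noindent
{\bf Claim 2}. \emph{Some $Q'\in(Q\cup\{Q\})\cap M_k[\beta']$ satisfies $\Gamma_s\cup\{\sigma(z_s)\}$.}

Any $Q'\in M_k[\beta']$ contains $s$ and $z_s$. It also satisfies $(\sigma1)$ for $z_s$, because $\beta'$ is valid in $Q'$ and $Q'\in M_k[\beta]$ by Proposition \ref{prp:basic}.\ref{b1}. By the same proposition $Q\in M_k[\beta']$. So if $Q$ satisfies $(\sigma2)$ and $(\sigma3)$ for $z_s$, we take $Q'=Q$.

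Suppose $(\sigma2)$ fails in $Q$. Then $z_s=\la0,\psi\ra$, and no universe in $Q$ satisfies $\psi$. Reflect $\Gamma_s$ to a $Q'\in Q\cap M_k[\beta']$. As $\psi$ is false in $Q'$, we have $Q'\models\sigma(z_s)$.

Suppose $(\sigma3)$ fails in $Q$. Then $z_s=\la1,\psi,b\ra$ with $b\prec^Qa$, and no member of $Q\cap M_{k+1}[b]$ satisfies $\psi$. Take $Q'$ from Claim 1. Again $\psi$ is false in $Q'$, and $Q'\models\sigma(z_s)$. This proves Claim 2.

\medskip
By Lemma \ref{lem:tree}.\ref{t1}, $s$ has an immediate extension $s'\in Q'$ with $Q'\models\Gamma_{s'}$. In $Q'$ we have $[s',1]_p<_U[s,0]_p$. So $\beta+\pi^a[s',1]_p$ is valid in $Q'$ and lies below $\beta'$. Since $Q'\in M_k[\beta']$, the set $\Gamma_{s'}$ reflects to some
\[
R\in Q'\cap M_k[\beta+\pi^a[s',1]_p].
\]
Then $R\in Q$ is a counterexample, and this contradicts the minimality of $Q$.
\eprf

\noindent
{\bf Proof} of Theorem \ref{th:identity}.
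Let $P$ be locally countable, $k\le i\le N-2$, and $P\models c\in\dom(\prec_{i+1})$. It suffices to show
\begin{equation}\label{eq:step}
P\in M_k^c(M^c_{i+1}[c;\prec_{i+1}])\ \Leftrightarrow\ \forall x\in W^P\ P\in M_k^c(M^c_i[\pi^cx;\prec_i]),
\end{equation}
since the theorem follows by applying (\ref{eq:step}) for $i=N-2,\dots,k$ in turn. Let $\theta\in\Pi_k$ be true in $P$.

Assume the left side, and let $x\in W^P$. Reflect $\theta$ to a $Q\in M^c_{i+1}[c]$ with $x\in Q$. Then $x\in W^Q$, so $\pi^cx$ is valid in $P$ and in $Q$. Lemma \ref{lem:up}.\ref{u1} with $\beta=0$ gives $Q\in M_i^c[\pi^cx]$.

Assume the right side. We use the lemmas of this section with $i$ in place of $k$, for $p=\la0,c,\{\theta\}\ra$. If $r_p\in W^P$, then $\theta$ reflects to a set in $M^c_i[\pi^cr_p]$, which Lemma \ref{lem:down} excludes. So $r_p\notin W^P$. By Lemma \ref{lem:branch}, some $Q\in P\cap M^c_{i+1}[c]$ satisfies $\theta$.
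\eprf

\section{Background on absoluteness}

To apply Theorem \ref{th:identity} in an arbitrary universe, we pass to a locally countable part of it. We need the L\'evy--Shoenfield theorem \cite[Chapter V]{Barwise} in a uniform version, and recall why $\KPl$ proves it.

\begin{lemma}\label{lem:shoenfield}
There is a $\Sigma_1$ partial function $h(e,X)$, for $e\in\omega$ and $X\subseteq\omega$, with values in $\HC$ and with the following property. If the $e$-th $\Sigma_1$-formula $\exists w\,\delta(w,y,X)$ has a solution $y$, then $h(e,X)$ is defined and is a solution.
\end{lemma}
\bprf
Consider the theory in constants $c_0,c_1,\dots$ which consists of Extensionality, $\delta(c_0,c_1,c_2)$, the sentences describing $c_2$ as the subset $X$ of $\omega$, and Henkin axioms.

For an ordinal $\rho$, form the tree of finite sequences whose $i$-th term gives a truth value to the $i$-th sentence and an ordinal $\rho_i<\rho$ to $c_i$. We require that the axioms be declared true, and that no proof with code below the length of the sequence refute the declarations. We also require $\rho_i<\rho_j$ if $c_i\in c_j$ is declared true, and $\rho_i=\rho_j$ if $c_i=c_j$ is.

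A branch gives a countable extensional model with a rank function. Its collapse contains a hereditarily countable solution. Conversely, let a transitive set $B$ of rank below $\rho$ contain $X$, a solution and a witness for it. The nodes realized in $B$, with $\rho_i$ the rank of the value of $c_i$, form a non-empty subtree without terminal nodes. As the tree is wellorderable, it has a branch.

The wellfounded part of the tree is $\Sigma_1$ over any admissible set containing $\rho$ and $X$. So in $\KPl$ the existence of a branch is $\Delta_1$, and the leftmost branch is a $\Sigma_1$ partial function of $e,X,\rho$. Let $h(e,X)$ be the solution given by the leftmost branch, for the least $\rho$ whose tree has a branch.
\eprf

Write $h(e)=h(e,\emptyset)$, and let $S$ be the class of all values $h(e)$. From now on $H$ is either $\HC$ or $S$.

\begin{lemma}\label{lem:core}
$H$ is a transitive $\Sigma_1$ class, $H\prec_{\Sigma_1}V$, and $H$ satisfies $\KPl+\Count$.
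\end{lemma}
\bprf
Each element of $H$ is the unique solution of a $\Sigma_1$-formula with a parameter $X\subseteq\omega$, where $X=\emptyset$ if $H=S$. So by Lemma \ref{lem:shoenfield}, a true $\Sigma_1$-sentence with parameters in $H$ has a witness in $H$. In particular a non-empty $x\in H$, being countable, has an enumeration $f\in H$, and every $f(n)$ is in $H$. Thus $H$ is transitive and satisfies $\Count$. The axiom $\mathit{lim}$ passes to $H$ because it is $\Pi_2$.
\eprf

It follows that $\Delta_2$-formulas are absolute between $H$ and $V$, and that $\Sigma_2$-sentences true in $H$ are true in $V$. Relativization to $H$ preserves $\Sigma_n$ and $\Pi_n$ for $n\ge1$.

We also use the standard translation \cite[Section VII.3]{Simpson}. Over $\KPl$, the $\Pi^1_{k+2}$-sentences are, up to equivalence, the sentences $\varphi^{\HC}$ with $\varphi\in\Pi_{k+1}$. By Lemma \ref{lem:core}, a $\Sigma^1_2$-formula is equivalent to a $\Sigma_1$-formula about reals, and conversely. Hence $\Sigma^1_3$-sentences are $\Sigma_2$.

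\section{Conservation proofs}

\subsection{Passing to a locally countable part}

Let $\prec'$ and $\prec$ be orderings, and $\nu$ a $\Sigma_1$ partial function with values in $H$. Say that $\nu$ \emph{lifts} $\prec$ to $\prec'$ if $\KPl$ proves the following: whenever $a'\in\dom(\prec')$, $\nu(a')=a$ and $H\models b\prec a$, there is a $b'\prec'a'$ with $\nu(b')=b$. For example, the identity on $\HC$ lifts each ordering to itself.

\begin{lemma}\label{lem:transfer}
Suppose that $\nu$ lifts $\prec$ to $\prec'$. If $P\in M_k[a';\prec']$, $\nu^P(a')=a$ and $H^P\models a\in\dom(\prec)$, then $H^P\in M_k^c[a;\prec]$.
\end{lemma}
\bprf
By induction on $P$. Let $H^P$ satisfy $b\prec a$ and a $\Pi_k$-sentence $\theta$. Choose in $P$ a $b'\prec'a'$ with $\nu(b')=b$. The statement
\[
\nu(b')=b\ \ \&\ \ H\models\theta\land b\in\dom(\prec)
\]
is $\Sigma_{k+1}$, so it reflects to a $Q\in P\cap M_k[b';\prec']$. By IH, $H^Q\in M_k^c[b;\prec]$. Moreover $H^Q\in P$ and $H^Q\models\theta$.

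Thus $P$ satisfies the $\Sigma_1$-sentence saying that some set in $M_k^c[b;\prec]$ satisfies $\theta$. Its parameters lie in $H^P$, so it holds in $H^P$ by Lemma \ref{lem:core}. The same argument without $b$ shows $H^P\in M^c_k$.
\eprf

In the rest of this section $\prec_i$ denotes the orderings of the tower of $T_{k,N}$.

\begin{lemma}\label{lem:consv}
Let $\varphi\in\Pi_{k+1}$ be provable in $\KPN+\Count$. Then for some $n$,
\[
\KPl+\Count+\forall\vec x\in W(<_U)\,\bigl(V\in M^c_k[t(o_{n+1};\vec x);\prec_k]\bigr)\ \vdash\ \varphi.
\]
\end{lemma}
\bprf
The sentence $\Count\to\varphi$ is $\Pi_N$. By Theorem \ref{th:arai} it is provable in $\KPw+(V\in M_{N-1}(o_n;<^\varepsilon))$ for some $n$. A set in $M^c_{N-1}[o_n;<^\varepsilon]$ is $\Pi_2$-reflecting, hence admissible. By Proposition \ref{prp:basic}.\ref{b3} it is a model of the last theory, and so it satisfies $\varphi$.

Argue in the displayed theory. For $\vec x\in W(<_U)$ we have $t(o_n;\vec x)\prec_kt(o_{n+1};\vec x)$, and hence $V\in M_k^c(M_k^c[t(o_n;\vec x)])$. Theorem \ref{th:identity} yields
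\[
V\in M_k^c(M^c_{N-1}[o_n;<^\varepsilon]).
\]
If the $\Sigma_{k+1}$-sentence $\lnot\varphi$ were true, it would hold in a member of $M^c_{N-1}[o_n;<^\varepsilon]$. Therefore $\varphi$ is true.
\eprf

\noindent
{\bf Proof} of Theorem \ref{th:main}.
By Proposition \ref{prp:sound}, $T_{k,N}$ is a subtheory of $\KPN$, so (2) implies (1). Since $\Count$ implies $V=\HC$, (3) implies (2).

Assume (1), take $n$ from Lemma \ref{lem:consv}, and argue in $T_{k,N}$. Let $\vec x\in W^{\HC}(<_U)$ and $\alpha=t(o_{n+1};\vec x)$. By absoluteness $\alpha\in\dom(\prec_k)$, and $\alpha<o_{n+2}$. The axiom for $o_{n+2}$ and Proposition \ref{prp:basic}.\ref{b4} give $V\in M_k[\alpha]$. By Lemma \ref{lem:transfer}, $\HC\in M_k^c[\alpha]$. Thus $\HC$ satisfies the theory in Lemma \ref{lem:consv}, and $\varphi^{\HC}$ follows.

Now let $\KPN$ prove a $\Pi^1_{k+2}$-sentence, written as $\varphi^{\HC}$ with $\varphi\in\Pi_{k+1}$. Then (1) holds for $\varphi$, and hence so does (3). If $k\ge2$ and $\varphi$ is a $\Sigma_2$-theorem of $\KPN$, then (3) applies to $\varphi$, and $\varphi^{\HC}$ implies $\varphi$.
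\eprf

\subsection{Relations on $\omega$}

{\bf Proof} of Theorem \ref{th:omega}.
We name the elements of $S$ by integers. Let $\nu_{N-1}(\la n,e\ra)=h(e)$ if $h(e)$ is defined and $h(e)<^\varepsilon o_n$, and let it be undefined otherwise. Define $\Sigma_1$ relations on $\omega$ by
\begin{align*}
m<'_{N-1}m'&:\Leftrightarrow\nu_{N-1}(m)<^\varepsilon\nu_{N-1}(m'),\\
m<'_im'&:\Leftrightarrow h(m)<_Uh(m')\qquad(2\le i\le N-2),
\end{align*}
where both values are required to be defined.

For each integer $\la n,e\ra$, $\KPl$ proves $TI(\la n,e\ra,<'_{N-1})$. To see this for a formula $\varphi$, apply $TI(o_n,<^\varepsilon)$ to the formula $\forall m[\nu_{N-1}(m)=b\to\varphi(m)]$ in the variable $b$. So these relations define a tower theory $T'$ on $\omega$ of type $(2,N)$. Let $\prec_i'$ be the orderings of its tower.

For $i\le N-2$ we have
\begin{equation}\label{eq:W}
h(m)\in W(<_U)\ \to\ m\in W(<'_i).
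\end{equation}
Indeed, if $Z\subseteq A$ witnesses $m\notin W(<'_i)$, then the image of $Z$ under $h^A$ witnesses $h(m)\notin W(<_U)$.

Define $\nu_i$ on sequences by
\[
\nu_i\Bigl(\sum_j\pi^{c_j}m_j\Bigr)=\sum_j\pi^{\nu_{i+1}(c_j)}h(m_j).
\]
We show by downward induction on $i$ that $\nu_i$ lifts $\prec_i$ to $\prec'_i$, with $H=S$. For $i=N-1$, an element $h(d)<^\varepsilon\nu_{N-1}(\la n,e\ra)$ is lifted to $\la n,d\ra$.

Let $i<N-1$, $\alpha'\in\dom(\prec_i')$, $\nu_i(\alpha')=\alpha$ and $S\models\gamma\prec_i\alpha$. If $\gamma$ is an initial segment of $\alpha$, take the corresponding segment of $\alpha'$. Otherwise
\[
\gamma=\beta+\pi^by+\delta,\qquad\alpha=\beta+\pi^ax+\cdots,\qquad\alpha'=\beta'+\pi^{a'}x'+\cdots,
\]
with $\nu_i(\beta')=\beta$, and with either $b\prec_{i+1}a$, or $b=a$ and $y<_Ux$. Keep $\beta'$. In the first case lift $b$ to a $b'\prec'_{i+1}a'$, and in the second put $b'=a'$. Lift the exponents of $\delta$ in turn, each below the preceding one. For $y$ and the coefficients of $\delta$ take any names under $h$. These names are in $W(<_i')$ by (\ref{eq:W}) and absoluteness. The resulting sequence $\gamma'$ satisfies $\gamma'\prec'_i\alpha'$ and $\nu_i(\gamma')=\gamma$.

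Let $e_n$ be the index of a formula defining the hereditarily finite set $o_n$, and put $o_n'=\la n+1,e_n\ra$. Then $\KPl$ proves $\nu_{N-1}(o_n')=o_n$.

Suppose $\KPN\vdash\varphi$ with $\varphi\in\Sigma_2$. Take $n$ from Lemma \ref{lem:consv} with $k=2$, and argue in $T'$. Given $\vec x\in W^S(<_U)$, choose names $\vec m$ for them under $h$. By (\ref{eq:W}), $\alpha'=t(o'_{n+1};\vec m)$ is in $\dom(\prec'_2)$, and $\alpha'<o'_{n+2}$. Hence $V\in M_2[\alpha';\prec_2']$ by Proposition \ref{prp:basic}.\ref{b4}. Lemma \ref{lem:transfer} gives $S\in M_2^c[t(o_{n+1};\vec x);\prec_2]$. So $\varphi$ holds in $S$ by Lemma \ref{lem:consv}. Being $\Sigma_2$, it holds in $V$.
\eprf

\noindent
{\bf Remark}.
Apart from the appeal to Theorem \ref{th:arai}, these arguments are elementary transformations of proofs. So Theorems \ref{th:main} and \ref{th:omega} are provable in any extension of elementary arithmetic that proves Theorem \ref{th:arai}.

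\section{Optimality}\label{sec:opt}

In this section we work in ZFC and prove Theorem \ref{th:opt}. Note that $\HC$ is then a locally countable model of every $\KPN$.

We use the following observation. Suppose that in a set universe $P$ there is really no infinite descending sequence below $a$ in $<_{N-1}^P$, nor in $<_i^P$ from any element of $W^P(<_i)$ for $k\le i\le N-2$. The terms $\alpha<a$ are closed under $\prec^P_k$-predecessors, and $\prec_k^P$ is wellfounded on them. To see the latter, let $|\cdot|$ denote rank, and send $\sum_j\pi^{c_j}x_j$ to the ordinal $\sum_j\Lambda^{|c_j|}(1+|x_j|)$ for a large cardinal number $\Lambda$. At each storey this map is order preserving.

\subsection{Uncountable universes}

Let $\chi_k$ be the $\Pi_2$-sentence saying that every set belongs to a set in $M_{k+1}$. For $N\ge k+2$ we have $\KPN\vdash\chi_k$, by reflecting the $\Pi_{k+2}$-sentence $V\in M_{k+1}$. The next lemma shows that no iteration of $M_k$ along wellfounded orderings proves $\chi_k$.

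\begin{lemma}\label{lem:barrier}
Assume $V=L$. Let $\kappa$ be the least ordinal above $\omega_1$ with $L_\kappa\in M_{k+1}$.
\begin{enumerate}
\item\label{k1} $L_\kappa\models\lnot\chi_k$.
\item\label{k2} $L_\kappa$ is closed under $\omega$-sequences.
\item\label{k3} Let $\prec$ be any ordering, and $L_\kappa\models a\in\dom(\prec)$. If $L_\kappa$ contains no infinite $\prec^{L_\kappa}$-descending sequence from $a$, then $L_\kappa\in M_k(M_k[a;\prec])$.
\end{enumerate}
\end{lemma}
\bprf
(\ref{k1}). Suppose $\omega_1\in Q\in L_\kappa\cap M_{k+1}$. Reflecting sentences relativized to $L$, we see that $L^Q\in M_{k+1}$. But $L^Q=L_\gamma$ with $\omega_1<\gamma<\kappa$, contrary to the choice of $\kappa$.

(\ref{k2}). Let $Y\prec_{\Sigma_1}L_\kappa$ consist of the elements that are $\Sigma_1$-definable in $L_\kappa$ from ordinals $\le\omega_1$. The collapse of $Y$ is some $L_\gamma$, and the collapsing map fixes these ordinals. By upward persistence of the defining formulas it fixes all of $Y$. So $L_\gamma=Y\prec_{\Sigma_1}L_\kappa$, and $L_\gamma$ is a universe with $\gamma>\omega_1$.

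Suppose $\gamma<\kappa$. For any sentence true in $L_\gamma$, the existence of a universe satisfying it is a $\Sigma_1$-fact true in $L_\kappa$, and hence in $L_\gamma$. So $L_\gamma\in M_{k+1}$, a contradiction. Thus $Y=L_\kappa$.

Given an $\omega$-sequence of elements of $L_\kappa$, choose for each term a $\Sigma_1$-definition from $\omega_1$ and finitely many countable ordinals. The sequence of these formulas and countable ordinals is in $L_{\omega_1}$. By $\Sigma$-Replacement in the admissible set $L_\kappa$, the given sequence is in $L_\kappa$.

(\ref{k3}). By (\ref{k2}), $\prec^{L_\kappa}$ is really wellfounded below $a$. Use induction along it, together with Proposition \ref{prp:basic}.\ref{b2}.
\eprf

\noindent
{\bf Proof} of Theorem \ref{th:opt}.\ref{o1}.
The assertion is arithmetical, so we may assume $V=L$. Consider a tower theory of type $(k,N)$ and an $a\in I$.

An infinite $<_i^{L_\kappa}$-descending sequence lies in $L_\kappa$ by Lemma \ref{lem:barrier}.\ref{k2}, and so does a transitive set of witnesses for it. Hence it cannot start in $W^{L_\kappa}(<_i)$. Since $L_\kappa\models TI(a,<_{N-1})$, there is likewise no descending sequence below $a$. By the observation above, $\prec_k^{L_\kappa}$ is wellfounded on the terms $\alpha<a$. Lemma \ref{lem:barrier}.\ref{k3} and Proposition \ref{prp:basic}.\ref{b3} now show that $L_\kappa$ is a model of the tower theory. It does not satisfy $\chi_k$.
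\eprf

\subsection{Second order sentences}

{\bf Proof} of Theorem \ref{th:opt}.\ref{o2}.
Write $M_k[\rho]$ for the iteration along the ordinals. Consider the $\Pi^1_3$-sentence
\begin{quote}
$\zeta$: for all $X\subseteq\omega$ and each wellordering $Y$ of $\omega$, of type $\rho$ say, some set in $M_k[\rho]$ contains $X$ and $Y$.
\end{quote}
By induction on $\rho$ and Proposition \ref{prp:basic}.\ref{b2}, $\KPN$ proves $V\in M_k(M_k[\rho])$ for all $\rho$. Hence it proves $\zeta$.

Let a tower theory on $\omega$ be given. Choose a countable transitive set $B$ containing witnesses for all facts $m<_im'$ true in $\HC$, and a real $X$ coding $B$. Every universe $Q\in\HC$ with $X\in Q$ computes the relations $<_i$ and their wellfounded parts as $\HC$ does. So it computes $\prec_k$ as $\HC$ does. In $\HC$ the relation $<_{N-1}$ is wellfounded, and therefore $\prec_k$ is a countable wellfounded relation. Let $Y$ be a wellordering of $\omega$ whose type $\rho$ exceeds all its ranks $|\alpha|$.

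By induction on $Q$, if $X\in Q\in\HC\cap M_k[\,|\alpha|\,]$, then $Q\in M_k[\alpha;\prec_k]$. Since $\HC\models\zeta$, we can take a $P\in\HC\cap M_k[\rho]$ of least rank with $X,Y\in P$. Then $P\in M_k(M_k[\alpha;\prec_k])$ for every $\alpha\in\dom(\prec_k)$, so $P$ is a model of the tower theory. By minimality $P\models\lnot\zeta$.
\eprf

\noindent
{\bf Proof} of Theorem \ref{th:opt}.\ref{o3}.
Let $C$ be the $\Pi_{k+1}$-sentence saying that the iteration axiom of $T_{k,N}$ for $o_n$ holds for all $n$. Let $D$ be the $\Sigma_{k+1}$-sentence
\[
C\to\text{some locally countable set universe satisfies }C.
\]
Then $D^{\HC}$ is $\Sigma^1_{k+2}$, and it is provable in $\KPN$. Indeed, if $C^{\HC}$ holds, reflect it to a universe $Q$. The locally countable universe $\HC^Q$ satisfies $C$, and by Lemma \ref{lem:core} there is such a universe in $\HC$.

On the other hand $\HC\models C$ by Proposition \ref{prp:sound}. A locally countable universe of least rank satisfying $C$ is a model of $T_{k,N}+\lnot D^{\HC}$.
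\eprf

\end{document}
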